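\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cK}{\mathcal{K}^d}
\newcommand{\cR}{\mathcal{R}^d}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bfseries A short proof of the central limit theorem for geometric functionals of polyconvex shot noise excursion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Poisson shot noise processes whose kernels are concave on compact convex supports have locally polyconvex excursion sets. For geometric functionals of these sets in growing windows, Trapp obtained the asymptotics of expectation and variance and a central limit theorem with rates. We give a short proof of these results under the same assumptions. The main step is deterministic: on a unit cube that is cut by $n$ supports, the functional is at most a constant times $3^n$. This follows from additivity by induction and replaces the random dyadic subdivision of the original proof. We also characterise when the asymptotic variance vanishes and deduce Trapp's conditions for its positivity.
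\end{abstract}

\section{Introduction and model}

\subsection{General introduction}

The region where a random field exceeds a given level is one of the basic random sets of stochastic geometry. For shot noise, the field is a superposition of signals emitted by the points of a Poisson process. Let $(\MM,\mathcal{F}_\MM,\Q)$ be a probability space of marks and let $\eta$ be a Poisson process on $\XX=\R^d\times\MM$ with intensity measure $\lambda=\gamma\lambda_d\otimes\Q$, where $\gamma>0$ and $\lambda_d$ is Lebesgue measure. Given kernels $g_m:\R^d\to[0,\infty)$, $m\in\MM$, and a level $u>0$, we attach to a point configuration $\xi$ the field and the excursion set
\[
f_\xi(y)=\sum_{(x,m)\in\xi}g_m(y-x),\qquad Z_u(\xi)=\{y\in\R^d:f_\xi(y)\geq u\}.
\]
The random set $Z_u=Z_u(\eta)$ is observed in the windows $W_r=rW$, $r\geq1$, where $W$ is a compact convex set of positive volume.

Particular functionals of $Z_u\cap W_r$, such as volume, perimeter and Euler characteristic, were studied under various assumptions in \cite{BD16,BST12,L19,LPY22,ST22}. General geometric functionals, among them all intrinsic volumes, were treated for the Boolean model in \cite{HLS16} and \cite[Chapter 22]{LP18}, and for Poisson cylinder processes in \cite{BST22}. Trapp \cite{T24} extended this theory to shot noise with concave kernels.

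The aim of this paper is a simpler proof of Trapp's central limit theorem \cite[Theorem 3.7]{T24}, together with the accompanying results on the expectation, the variance and its positivity. No lemma of \cite{T24} is assumed. Apart from textbook facts, we quote only the Fock space representation and the general normal approximation bounds for Poisson functionals that are also quoted in \cite{T24}.

The rest of this section describes the model and compares the two proofs. Section 2 collects the tools, Section 3 states the results and Section 4 proves them.

\subsection{The model and its polyconvex excursion sets}

Write $\cK$ for the compact convex subsets of $\R^d$, including $\emptyset$, and $\cR$ for their finite unions, the polyconvex sets. The intrinsic volumes are $V_0,\dots,V_d$. Our assumptions are those of \cite{T24}. The closed support $K_m$ of $g_m$ belongs to $\cK$ and has positive volume, the restriction of $g_m$ to $K_m$ is continuous and concave, and $m\mapsto g_m$ is Borel measurable for the $L^1$-norm. The moment condition of order $k$ is
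\begin{equation}\label{eq:moment}
\int_\MM V_i(K_m)^k\,\Q(\dd m)<\infty,\qquad i=1,\dots,d,
\end{equation}
and it is always assumed for $k=1$.

For $\hx=(x,m)\in\XX$ and $A\in\cK$ put $K(\hx)=K_m+x$ and $S_A=\{\hx\in\XX:K(\hx)\cap A\neq\emptyset\}$. A \emph{configuration} is a finite or countable sum $\xi$ of Dirac measures with $\xi(S_A)<\infty$ for all $A\in\cK$. Points are counted with multiplicity. By \eqref{eq:SA} below, $\eta$ is almost surely a configuration.\footnote{Measurability is routine. The continuous functions $y\mapsto\operatorname{ess\,sup}_z(g_m(z)-j|y-z|)$ are measurable in $m$ and decrease to $g_m$ as $j\to\infty$. The excursion set of finitely many points hits a compact set if and only if, for every $j$, the corresponding sum of these functions reaches $u$ on that set. Hence $Z_u$ is a random closed set.}

We say that $\hx$ \emph{cuts} $A$ if $K(\hx)$ meets $A$ but does not contain it. A point that does not cut $A$ cuts no subset of $A$. Adding $\hx$ to $\xi$ can only raise the field, and changes it only on $K(\hx)$. Therefore
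\begin{equation}\label{eq:union}
Z_u(\xi+\delta_{\hx})\cap A=\big(Z_u(\xi)\cap A\big)\cup\big(Z_u(\xi+\delta_{\hx})\cap A\cap K(\hx)\big),
\end{equation}
and the two sets on the right intersect in $Z_u(\xi)\cap A\cap K(\hx)$.

\begin{prop}[cf.\ {\cite[Proposition 1.1]{T24}}]\label{prop:poly}
For every configuration $\xi$ and every $A\in\cK$, the set $Z_u(\xi)\cap A$ is polyconvex. It belongs to $\cK$ if no point of $\xi$ cuts $A$.
\end{prop}

\begin{proof}
If no point cuts $A$, then $f_\xi$ is on $A$ a finite sum of continuous concave functions, so $Z_u(\xi)\cap A\in\cK$. The general case follows by induction on the number of cutting points. Indeed, if $\hx$ cuts $A$, this number is smaller for both sets on the right of \eqref{eq:union} than for the set on the left.
\end{proof}

\subsection{Comparison with earlier proofs}

In a Boolean model, $n$ grains hitting a unit cube give $n$ convex pieces. Inclusion--exclusion then bounds a geometric functional by a multiple of $2^n$, which has all moments when $n$ is Poisson distributed. For shot noise there can be many more pieces. The argument of \cite{T24} uses one piece for each subset of the points and arrives at the bound $2^{2^n}$, which is not integrable. In fact, \cite[Example 3.3]{T24} shows that even an optimal choice of pieces need not give an integrable bound. This is identified there as the main difficulty. It is overcome by subdividing cubes at random until each is cut by boundedly many supports, and by estimating the moments of the size of the subdivision \cite[Lemmas 4.1 and 4.2]{T24}.

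We do not count convex pieces at all. Additivity applied to \eqref{eq:union} expresses the functional through three terms of the same kind, each with fewer cutting points. This gives the bound $3^n$, so the fixed unit grid suffices. The three-term identity and the notion of a cutting point both appear in \cite{T24}, where the identity serves to localise difference operators (Lemma 4.3 there). What is new is its use as a recursion.

After this step we follow the scheme of \cite{HLS16,BST22,T24}, but with a single inequality for volumes, \eqref{eq:fubini}, in place of the integral-geometric estimates \cite[Lemmas 2.1 and 2.2]{T24}. Positivity of the variance is read off from its series representation. This avoids the reverse Poincar\'e inequality \cite[Theorem 2.3]{T24}, and one extremal argument replaces \cite[Lemmas 4.5--4.7]{T24} and the case analysis following them.

\section{Preliminaries}

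\subsection{Geometric functionals and parallel volumes}

Let $C^d=[0,1]^d$. A \emph{geometric functional} is a measurable, translation invariant map $\varphi:\cR\to\R$ such that $\varphi(\emptyset)=0$,
\[
\varphi(B_1\cup B_2)=\varphi(B_1)+\varphi(B_2)-\varphi(B_1\cap B_2),\qquad B_1,B_2\in\cR,
\]
and $M_\varphi=\sup\{|\varphi(A)|:A\in\cK,\ A\subseteq C^d\}<\infty$.

We recall the usual decomposition along the unit grid (cf.\ \cite[Section 9.2]{SW08}). For $B\in\cR$ and $j\in\mathbb{Z}$, additivity gives
\[
\varphi(B\cap\{y_i\geq j\})-\varphi(B\cap\{y_i\geq j+1\})=\varphi(B\cap\{j\leq y_i\leq j+1\})-\varphi(B\cap\{y_i=j+1\}).
\]
Summing over $j$, and doing this for $i=1,\dots,d$ in turn, we obtain
\begin{equation}\label{eq:grid}
\varphi(B)=\sum_{z\in\mathbb{Z}^d}\sum_{I\subseteq\{1,\dots,d\}}(-1)^{|I|}\varphi\big(B\cap(C_I+z)\big),\qquad C_I=\{y\in C^d:y_i=1\text{ for }i\in I\}.
\end{equation}
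For $C_0^d=[0,1)^d$ one sets $\varphi(B\cap C_0^d)=\varphi(B\cap C^d)-\varphi(B\cap(C^d\setminus C_0^d))$. By inclusion--exclusion, this equals the inner sum in \eqref{eq:grid} for $z=0$.

We measure the size of $A\in\cK$ by
\[
v(A)=\lambda_d\big(A+[-1,1]^d\big),\qquad v(\emptyset)=0,
\]
and put $\mu_k=\gamma\int v(K_m)^k\,\Q(\dd m)$. By Steiner's formula, $\mu_k$ is bounded in terms of $d$, $\gamma$, $k$ and the moments in \eqref{eq:moment}. The function $v$ is monotone and translation invariant. At most $v(A)$ cubes $C^d+z$, $z\in\mathbb{Z}^d$, meet $A$, because all of them lie in $A+[-1,1]^d$. By scaling, $v(W_r)\leq r^dv(W)$ for $r\geq1$, and $v(W_r)/V_d(W_r)\to1$ as $r\to\infty$.

The enlargement by $[-1,1]^d$ of an intersection is contained in the intersection of the enlargements. Fubini's theorem therefore yields
\begin{equation}\label{eq:fubini}
\int_{\R^d}v\big(A\cap(K+x)\big)\,\dd x\leq v(A)v(K),\qquad A,K\in\cK,
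\end{equation}
and consequently, with $\hx=(x,m)$,
\begin{equation}\label{eq:int}
\int v(K_m)^{k-1}\,v\big(A\cap K(\hx)\big)\,\lambda(\dd\hx)\leq\mu_k\,v(A),\qquad k\geq1.
\end{equation}
Since $v\geq1$ on non-empty sets, the case $k=1$ shows that
\begin{equation}\label{eq:SA}
\lambda(S_A)\leq\mu_1v(A)<\infty.
\end{equation}

\subsection{Variance and normal approximation of Poisson functionals}

For a measurable function $F$ of configurations let $D_{\hx}F(\xi)=F(\xi+\delta_{\hx})-F(\xi)$. These operators commute, and we write $D^n_{\hx_1,\dots,\hx_n}=D_{\hx_1}\cdots D_{\hx_n}$, with $D^0F=F$. Expectations and $L^p$-norms $\|\cdot\|_p$ refer to $\xi=\eta$. If $\E F^2<\infty$, the Fock space representation \cite[Theorem 18.6]{LP18} states that
\begin{equation}\label{eq:fock}
\E F^2=(\E F)^2+\sum_{n=1}^\infty\frac1{n!}\int\big(\E D^n_{\hx_1,\dots,\hx_n}F\big)^2\,\dd\lambda^n.
\end{equation}

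Let $N$ be standard Gaussian. The Wasserstein distance $d_W(G,N)$ is the supremum of $|\E h(G)-\E h(N)|$ over $1$-Lipschitz functions $h$. The Kolmogorov distance $d_K(G,N)$ is the same supremum over indicators of half-lines. The next theorem combines \cite[Theorem 3.1]{BPT20} with \cite[Theorem 1.2 and Lemma 4.2]{LPS16}; numerical factors are absorbed in $C_0$.

\begin{theorem}\label{thm:stein}
Let $G$ be a Poisson functional with $\E G=0$, $\E G^2=1$ and $\int\|D_{\hx}G\|_2^2\,\dd\lambda<\infty$. Put
\begin{align*}
\gamma_1^2&=\int\|D_{\hx_1}G\,D_{\hx_2}G\|_2\,\|D^2_{\hx_1,\hy}G\,D^2_{\hx_2,\hy}G\|_2\,\dd\lambda^3,
&\gamma_2^2&=\int\|D^2_{\hx_1,\hy}G\,D^2_{\hx_2,\hy}G\|_2^2\,\dd\lambda^3,\\
\widetilde\gamma_3&=\int\|D_{\hx}G\|_3\,\big\|\min\{2|D_{\hx}G|,|D_{\hx}G|^2\}\big\|_{3/2}\,\dd\lambda,
&\gamma_3&=\int\|D_{\hx}G\|_3^3\,\dd\lambda,\\
\gamma_4&=\|G\|_4\int\|D_{\hx}G\|_4^3\,\dd\lambda,
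&\gamma_5^2&=\int\|D_{\hx}G\|_4^4\,\dd\lambda,\\
\gamma_6^2&=\int\big(\|D_{\hy}G\|_4^2+\|D^2_{\hx,\hy}G\|_4^2\big)\|D^2_{\hx,\hy}G\|_4^2\,\dd\lambda^2.
\end{align*}
Then, for an absolute constant $C_0$,
\[
d_W(G,N)\leq C_0(\gamma_1+\gamma_2+\widetilde\gamma_3),\qquad d_K(G,N)\leq C_0(\gamma_1+\dots+\gamma_6).
\]
Moreover, $\E G^4\leq\max\big\{256\big(\int\|D_{\hx}G\|_4^2\,\dd\lambda\big)^2,\ 4\gamma_5^2+2\big\}$.
\end{theorem}

A Kolmogorov bound without $\gamma_3$ and $\gamma_4$ is given in \cite[Theorem 2.1]{TY26}. We do not need it.

\section{Main results}

Throughout, $\varphi$ is a geometric functional and $u>0$ is fixed. Theorems \ref{thm:mean}, \ref{thm:var} and \ref{thm:clt} are Theorems 3.1, 3.4 and 3.7 of \cite{T24}.

\begin{theorem}\label{thm:mean}
Under \eqref{eq:moment} with $k=1$,
\[
\lim_{r\to\infty}\frac{\E\varphi(Z_u\cap W_r)}{V_d(W_r)}=\E\varphi(Z_u\cap C_0^d).
\]
\end{theorem}

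\begin{theorem}\label{thm:var}
Under \eqref{eq:moment} with $k=2$, the ratio $\Var\varphi(Z_u\cap W_r)/V_d(W_r)$ converges as $r\to\infty$ to
\[
\sigma_0=\sum_{n=1}^\infty\frac{\gamma}{n!}\int_\MM\int_{\XX^{n-1}}\big(\E D^n_{(0,m),\hx_2,\dots,\hx_n}\varphi(Z_u\cap K)\big)^2\,\dd\lambda^{n-1}\,\Q(\dd m)<\infty,
\]
where $K=K_m\cap K(\hx_2)\cap\dots\cap K(\hx_n)$.
\end{theorem}

We turn to the positivity of $\sigma_0$. Parts a) and b) below are \cite[Proposition 3.5]{T24}. The equivalence preceding them is a shot noise counterpart of a criterion for Boolean models, see \cite[Exercise 22.4]{LP18} and \cite[Theorem 4.6]{HLW23}. The principle that a non-degenerate add-one cost forces a positive asymptotic variance goes back at least to \cite{PY01}.

\begin{prop}\label{prop:pos}
Assume \eqref{eq:moment} with $k=2$. Then $\sigma_0=0$ if and only if
\begin{equation}\label{eq:degenerate}
\varphi\big(Z_u(\delta_{\hx_1}+\dots+\delta_{\hx_n})\big)=0\quad\text{for all $n\geq1$ and $\lambda^n$-almost all }(\hx_1,\dots,\hx_n).
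\end{equation}
In particular, $\sigma_0>0$ in each of the following cases.
\begin{enumerate}
\item[a)] With positive $\Q$-probability, $\varphi(\{g_m\geq u\})\neq0$.
\item[b)] $\varphi=\sum_{i=0}^d\alpha_iV_i$ with not all $\alpha_i$ equal to zero, and with positive $\Q$-probability $g_m$ is strictly concave on $K_m$ and satisfies $\max g_m\leq u$.
\end{enumerate}
\end{prop}

Finally, we state the central limit theorem.

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:moment} with $k=2$ and $\sigma_0>0$, and let
\[
G_r=\frac{\varphi(Z_u\cap W_r)-\E\varphi(Z_u\cap W_r)}{\sqrt{\Var\varphi(Z_u\cap W_r)}}.
\]
\begin{enumerate}
\item[a)] $G_r$ converges in distribution to $N$ as $r\to\infty$.
\item[b)] If \eqref{eq:moment} holds with $k=3$, then $d_W(G_r,N)\leq C/\sqrt{V_d(W_r)}$ for all large $r$.
\item[c)] If \eqref{eq:moment} holds with $k=4$, then $d_K(G_r,N)\leq C/\sqrt{V_d(W_r)}$ for all large $r$.
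\end{enumerate}
The constant $C$ depends only on $d$, $\gamma$, $M_\varphi$, $\sigma_0$ and the moments assumed finite.
\end{theorem}

The fixed quantities $M_\varphi$ and $\sigma_0$ are not listed in the statement in \cite{T24}, but they enter the constants of that proof in the same way.

\section{Proofs}

For $A\in\cK$ write $F_A(\xi)=\varphi(Z_u(\xi)\cap A)$. Additivity applied to \eqref{eq:union} gives
\begin{equation}\label{eq:three}
F_A(\xi+\delta_{\hx})=F_A(\xi)+F_{A\cap K(\hx)}(\xi+\delta_{\hx})-F_{A\cap K(\hx)}(\xi).
\end{equation}
All results rest on the following two consequences of this identity.

\begin{lemma}\label{lem:three}
If $A\in\cK$ lies in a translate of $C^d$ and at most $n$ points of $\xi$ cut $A$, then
\[
|F_A(\xi)|\leq3^nM_\varphi.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $A$ and $\xi$ simultaneously. If no point cuts $A$, then $Z_u(\xi)\cap A\in\cK$ by Proposition \ref{prop:poly}, so $|F_A(\xi)|\leq M_\varphi$. Otherwise write $\xi=\xi'+\delta_{\hx}$, where $\hx$ cuts $A$. By \eqref{eq:three},
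\[
F_A(\xi)=F_A(\xi')+F_{A\cap K(\hx)}(\xi)-F_{A\cap K(\hx)}(\xi').
\]
Each term on the right has at most $n-1$ cutting points, because $\hx$ has been removed in $\xi'$ and does not cut $A\cap K(\hx)$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $A\in\cK$, $n\geq0$, $\hx_1,\dots,\hx_n\in\XX$ and $K=A\cap K(\hx_1)\cap\dots\cap K(\hx_n)$. With $c=2^dM_\varphi\exp(20\cdot3^d\mu_1)$,
\[
D^n_{\hx_1,\dots,\hx_n}F_A=D^n_{\hx_1,\dots,\hx_n}F_K\qquad\text{and}\qquad\|D^n_{\hx_1,\dots,\hx_n}F_A\|_4\leq c\,2^nv(K).
\]
\end{lemma}

\begin{proof}
Identity \eqref{eq:three} says that $D_{\hx}F_A=D_{\hx}F_{A\cap K(\hx)}$. Since difference operators commute, the first claim follows.

Expand the $n$-fold difference of $F_K$ and apply \eqref{eq:grid}. This writes it as a signed sum of at most $2^n\cdot2^dv(K)$ terms
\[
F_{K\cap(C_I+z)}\Big(\eta+\sum_{j\in J}\delta_{\hx_j}\Big),\qquad J\subseteq\{1,\dots,n\},\quad I\subseteq\{1,\dots,d\},\quad(C^d+z)\cap K\neq\emptyset.
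\]
No $\hx_j$ cuts a subset of $K$. By Lemma \ref{lem:three}, such a term is therefore at most $M_\varphi3^{P}$ in absolute value, where $P=\eta(S_{C^d+z})$. The variable $P$ is Poisson distributed with mean $\theta\leq3^d\mu_1$ by \eqref{eq:SA}, and $\|3^P\|_4=e^{20\theta}$. The triangle inequality in $L^4$ completes the proof.
\end{proof}

\subsection{Expectation}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Take expectations in \eqref{eq:grid} with $B=Z_u\cap W_r$. By stationarity, each cube $C^d+z$ contained in $W_r$ contributes $\E\varphi(Z_u\cap C_0^d)$. Cubes missing $W_r$ contribute nothing. Each remaining cube contributes at most $2^dc\,v(C^d)$ in absolute value, by Lemma \ref{lem:diff} with $n=0$. As $W$ is Jordan measurable, there are $V_d(W_r)+o(r^d)$ cubes of the first kind and $o(r^d)$ of the last.
\end{proof}

\subsection{Variance}

\begin{proof}[Proof of Theorem \ref{thm:var}]
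By Lemma \ref{lem:diff}, $F_{W_r}$ is square integrable, so \eqref{eq:fock} applies. In the $n$-th term write $\hx_1=(ry,m)$, and shift the window and all points by $-ry$. Stationarity and Lemma \ref{lem:diff} give
\[
\frac{\Var F_{W_r}}{r^d}=\sum_{n=1}^\infty\frac{\gamma}{n!}\int_\MM\int_{\XX^{n-1}}T_r\,\dd\lambda^{n-1}\,\Q(\dd m),\qquad
T_r=\int_{\R^d}\big(\E D^n_{(0,m),\hx_2,\dots,\hx_n}F_{K\cap r(W-y)}\big)^2\,\dd y,
\]
with $K$ as in the theorem.

Fix $n,m,\hx_2,\dots,\hx_n$. For large $r$, the set $K\cap r(W-y)$ equals $K$ if $y$ is an interior point of $W$, and is empty if $y\notin W$. The integrand of $T_r$ is at most $c^24^nv(K)^2$ and vanishes outside a bounded set independent of $r\geq1$. Since $\lambda_d(\partial W)=0$, bounded convergence yields
\[
T_r\longrightarrow V_d(W)\big(\E D^n_{(0,m),\hx_2,\dots,\hx_n}F_K\big)^2.
\]
Moreover, by Lemma \ref{lem:diff} and \eqref{eq:fubini},
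\[
T_r\leq c^24^nv(K)\int_{\R^d}v\big(K\cap(W_r-ry)\big)\,\dd y\leq c^24^nv(K)^2\,\frac{v(W_r)}{r^d}\leq c^24^nv(W)\,v(K_m)\,v(K).
\]
Using \eqref{eq:int} $n-1$ times, we get $\int v(K)\,\dd\lambda^{n-1}\leq\mu_1^{n-1}v(K_m)$. The total integral of the majorant is thus at most $c^2v(W)\mu_2\sum_{n\geq1}4^n\mu_1^{n-1}/n!<\infty$, and dominated convergence proves the theorem.
\end{proof}

The next proof is not needed for the central limit theorem.

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Let $H_{\hx}=D_{\hx}F_{K(\hx)}$, which is square integrable by Lemma \ref{lem:diff}. By the same lemma and translation invariance, $\sigma_0=0$ means that $\E D^{n-1}_{\hx_2,\dots,\hx_n}H_{\hx_1}=0$ holds $\lambda^n$-almost everywhere for each $n\geq1$. By \eqref{eq:fock} applied to $H_{\hx}$, this is equivalent to $H_{\hx}(\eta)=0$ almost surely, for $\lambda$-almost all $\hx$.

The function $H_{\hx}$ depends only on the points in $S=S_{K(\hx)}$, and $0<\lambda(S)<\infty$. For every $n\geq0$, the process $\eta$ has exactly $n$ points in $S$ with positive probability, and these are then independent with law proportional to $\lambda|_S$. Hence $H_{\hx}(\eta)=0$ almost surely if and only if $H_{\hx}(\delta_{\hx_1}+\dots+\delta_{\hx_n})=0$ holds $\lambda^n$-almost everywhere for each $n\geq0$. For finite $\xi$, identity \eqref{eq:three} with a large set $A$ shows that
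\[
H_{\hx}(\xi)=\varphi(Z_u(\xi+\delta_{\hx}))-\varphi(Z_u(\xi)).
\]
The empty configuration has empty excursion set, so the equivalence with \eqref{eq:degenerate} follows by induction on $n$. The case $n=1$ of \eqref{eq:degenerate} gives a).

For b), suppose that \eqref{eq:degenerate} holds. There is an integer $\ell\geq2$ such that the set $M$ of marks with $g_m$ strictly concave on $K_m$ and $u/\ell<\max g_m\leq u/(\ell-1)$ has positive measure. By Fubini's theorem we can fix $m_1,\dots,m_\ell\in M$ such that, for almost all $\bz=(z_1,\dots,z_\ell)\in(\R^d)^\ell$, the functional $\varphi$ vanishes on all the sets
\[
Y_I(\bz)=\Big\{y:\sum_{i\in I}g_{m_i}(z_i+y)\geq u\Big\},\qquad I\subseteq\{1,\dots,\ell\}.
\]
Define
\[
\Gamma=\Big\{\bz\in\prod_{i=1}^\ell K_{m_i}:\sum_{i=1}^\ell g_{m_i}(z_i)\geq u\Big\},\qquad X(\bz)=\{y:(z_1+y,\dots,z_\ell+y)\in\Gamma\}.
\]
The set $\Gamma$ is compact and convex, and it has interior points because $\sum_i\max g_{m_i}>u$.

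If $|I|<\ell$, then $Y_I(\bz)$ has at most one point. Indeed, $y\in Y_I(\bz)$ forces $|I|=\ell-1$ and forces $z_i+y$ to be the unique maximiser of $g_{m_i}$ for each $i\in I$. The set $Y_{\{1,\dots,\ell\}}(\bz)$ is the union of $X(\bz)$ and these sets. Adjoining a singleton on which $\varphi$ vanishes does not change the value of $\varphi$, so
\begin{equation}\label{eq:vanish}
\varphi(X(\bz))=0\quad\text{for almost all }\bz.
\end{equation}

We contradict \eqref{eq:vanish} by making $X(\bz)$ small. Let $\bz^*$ maximise $|z_1-z_2|$ over $\Gamma$. We claim that $X(\bz^*)=\{0\}$. If $2e\in X(\bz^*)$ with $e\neq0$, then $\sum_ig_{m_i}(z_i^*+e)>u$ by strict concavity. For small $\varepsilon>0$, both points
\[
(z_1^*+e\pm\varepsilon e,\ z_2^*+e,\ \dots,\ z_\ell^*+e)
\]
then lie in $\Gamma$. But one of the numbers $|z_1^*-z_2^*\pm\varepsilon e|$ exceeds $|z_1^*-z_2^*|$, which proves the claim.

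Let $\delta\in(0,1)$. Since $\Gamma$ is compact, $\bz^*$ has an open neighbourhood $U$ such that $X(\bz)$ lies in the centred ball of radius $\delta$ for all $\bz\in U$. The open set $U\cap\operatorname{int}\Gamma$ is non-empty, and for $\bz$ in this set $X=X(\bz)$ has $0$ as an interior point. Let $j$ be the least index with $\alpha_j\neq0$. By Kubota's formula \cite[Section 6.2]{SW08}, $V_i(X)$ is a positive constant times the mean volume of the projections of $X$ to $i$-dimensional subspaces. For $i>j$, such a projection has volume at most $(2\delta)^{i-j}$ times that of its further projection to any $j$-dimensional subspace. Averaging gives $V_i(X)\leq c_d\,\delta\,V_j(X)$ with $c_d$ depending only on $d$. Thus, if $\delta$ is small enough,
\[
|\varphi(X)|\geq\Big(|\alpha_j|-c_d\,\delta\sum_{i>j}|\alpha_i|\Big)V_j(X)>0
\]
for all $\bz\in U\cap\operatorname{int}\Gamma$, contrary to \eqref{eq:vanish}.
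\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We write $\lesssim$ for an inequality up to a constant of the kind allowed in the theorem. Let $s^2=\Var F_{W_r}$. By Theorem \ref{thm:var}, for large $r$ we have $s\geq1$ and $V_d(W_r)\leq v(W_r)\lesssim s^2$. Put
\[
w(\hx)=v\big(W_r\cap K(\hx)\big),\qquad w(\hx,\hy)=v\big(W_r\cap K(\hx)\cap K(\hy)\big)\leq\min\{w(\hx),w(\hy)\}.
\]
Lemma \ref{lem:diff} gives $\|D_{\hx}G_r\|_4\lesssim w(\hx)/s$ and $\|D^2_{\hx,\hy}G_r\|_4\lesssim w(\hx,\hy)/s$. Since $w(\hx)\leq v(K_m)$ for $\hx=(x,m)$, inequality \eqref{eq:int} yields
\begin{equation}\label{eq:w}
\int w(\hx)^k\,\lambda(\dd\hx)\leq\mu_kv(W_r)\lesssim\mu_ks^2,\qquad\int w(\hx)w(\hx,\hy)\,\lambda(\dd\hx)\leq\mu_2w(\hy).
\end{equation}
In particular, Theorem \ref{thm:stein} applies to $G_r$. By H\"older's inequality and \eqref{eq:w},
\[
\gamma_1^2+\gamma_2^2\lesssim s^{-4}\int\Big(\int w(\hx)w(\hx,\hy)\,\lambda(\dd\hx)\Big)^2\lambda(\dd\hy)\lesssim s^{-4}\int w(\hy)^2\,\lambda(\dd\hy)\lesssim s^{-2}.
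\]
By H\"older's inequality and \eqref{eq:fubini},
\[
\widetilde\gamma_3\lesssim s^{-2}\int w(\hx)^2\min\{1,w(\hx)/s\}\,\lambda(\dd\hx)\lesssim\gamma\int_\MM v(K_m)^2\min\{1,v(K_m)/s\}\,\Q(\dd m).
\]
As $\mu_2<\infty$ and $s\to\infty$, the right-hand side tends to zero by dominated convergence. Hence $d_W(G_r,N)\to0$, which proves a). The right-hand side is also at most $\mu_3/s$, which proves b).

For c), let $\mu_4<\infty$. By \eqref{eq:w}, $\int\|D_{\hx}G_r\|_4^k\,\dd\lambda\lesssim s^{2-k}$ for $k=2,3,4$. The last assertion of Theorem \ref{thm:stein} then gives $\|G_r\|_4\lesssim1$, and so $\gamma_3+\gamma_4+\gamma_5\lesssim s^{-1}$. Finally, again by \eqref{eq:w},
\[
\gamma_6^2\lesssim s^{-4}\int w(\hy)^2\int w(\hx)w(\hx,\hy)\,\lambda(\dd\hx)\,\lambda(\dd\hy)\lesssim s^{-4}\int w(\hy)^3\,\lambda(\dd\hy)\lesssim s^{-2}.
\]
Therefore $d_K(G_r,N)\lesssim s^{-1}\lesssim V_d(W_r)^{-1/2}$.
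\end{proof}

\end{document}
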